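\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{rmk}{Remark}
\newtheorem{lem}{Lemma}

\newcommand{\idd}{\operatorname{Id}}
\newcommand{\trc}{\operatorname{trace}}
\newcommand{\vll}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mb}{\mathbf}

\begin{document}

\title[The 3-ball is a local pessimum: an elementary proof]{An elementary proof that the 3-ball is a local pessimum for packing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kallus confirmed a local form of Ulam's packing conjecture: an origin-symmetric convex solid that is close enough to a ball, and is not an ellipsoid, has a lattice packing denser than every lattice packing of balls. We give a short proof of this theorem. Apart from Gauss's determination of the densest lattice packing of balls, it needs only linear algebra, calculus, and the Weierstrass approximation theorem.
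\end{abstract}

\maketitle

\section{Introduction}

According to Martin Gardner, Stanislaw Ulam suspected that no convex solid is harder to pack densely than the ball \cite{Gardner}. The planar analog of this suspicion is false. Among origin-symmetric domains the disk is not even a local minimum of the optimal packing fraction \cite{Mahler}. The minimizer proposed by Reinhardt in 1934 is a smoothed octagon \cite{Reinhardt}, and proofs of his conjecture have recently been announced (see \cite{Xue} and the references there).

In three dimensions the ball fares differently. Kallus proved that it is a \textit{local pessimum} for lattice packing among origin-symmetric solids, and showed that this fails in dimensions $4$ through $8$ and $24$ \cite{Kallus}. He later adapted the method to coverings \cite{KallusCover} and to solids without symmetry \cite{KallusShapes}. The purpose of this article is to give a simpler proof of the three-dimensional theorem \cite[Theorem~5]{Kallus}, which is Theorem~\ref{mainthm} below.

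We keep the plan of \cite{Kallus}, parts of which are credited there to Nazarov: fit a deformed face-centered cubic lattice around the solid, average over its orientations, and control the error by an $L^1$ estimate. The weight of the original proof lies in that estimate. It is obtained by inverting a convolution operator through a series of spherical harmonic projections. This requires congruences for the values of Legendre polynomials, Bernstein's bound on their decay, and bounds on the norms of the projections. We replace all of this by two observations. Polynomial moments are recovered by integrating against powers of a single complex linear form, and the only arithmetic needed is that the real part of $(1+i\sqrt2)^l$ is odd. Nothing beyond these moments is needed, because two successive averages over circles produce an integrable kernel, which can be approximated by a polynomial. The geometric steps also become shorter. An explicit matrix and a supporting plane replace the theory of eutaxy and a trigonometric construction, and the isotropic position replaces Brouwer's fixed point theorem.

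Several ingredients are classical, although we prove them in the form we need. The identity \eqref{mean} is a case of the Funk--Hecke formula, derived as in Laplace's integral for the Legendre polynomials. The smoothing effect of repeated circular averages is studied in general by Ragozin \cite{Ragozin}, and our use of it is modeled on Riesz's theory of operators with a compact power. For the isotropic position see \cite{MilmanPajor}; another classical position serves the same purpose in \cite{KallusShapes}. A parity argument, due to Nazarov and applied to a recurrence, also appears in \cite[Lemma~3]{Kallus}.

Section~2 fixes notation. In Section~3 we construct an admissible lattice for a nearly spherical solid. In Section~4 we average over rotations and prove the theorem.

\section{Convex Solids and Critical Determinants}

By a \textit{solid} we mean a compact convex set $K\subset\mathbb{R}^3$ with nonempty interior and with $K=-K$. We write $B$ for the unit ball and $S^2$ for its boundary, and we call $K$ \textit{$\eps$-round} if $(1-\eps)B\subseteq K\subseteq(1+\eps)B$. The \textit{radial function} $r_K(\mb x)=\max\{\lambda:\lambda\mb x\in K\}$ is even and continuous on $S^2$.

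A lattice $\Lambda$ is \textit{admissible} for $K$ if none of its nonzero points is interior to $K$, that is, if the translates of $K$ by $2\Lambda$ form a packing. The \textit{critical determinant} $d_K$ is the least determinant of an admissible lattice. The optimal lattice packing fraction is $\varphi(K)=\vll K/(8d_K)$, and nonsingular linear maps do not change it.

The one result on packings that our proof uses is Gauss's theorem (see \cite{SPLAG}) that $d_B$ equals the determinant of the face-centered cubic lattice
$$D_3=\{2^{-1/2}\mb z:\mb z\in\mathbb{Z}^3,\ z_1+z_2+z_3\text{ even}\}\text.$$
The minimal vectors of $D_3$ are the unit vectors $\pm\mb x_1,\ldots,\pm\mb x_6$, where
$$\mb x_{1,2}=\frac{(1,\pm1,0)}{\sqrt2}\text,\qquad
\mb x_{3,4}=\frac{(1,0,\pm1)}{\sqrt2}\text,\qquad
\mb x_{5,6}=\frac{(0,1,\pm1)}{\sqrt2}\text.$$
Every other nonzero vector of $D_3$ has length at least $\sqrt2$.

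\section{Minimal Vectors and Supporting Planes}

A symmetric $3\times3$ matrix has six parameters, just enough to adjust the six pairs of minimal vectors to the boundary of a nearly spherical solid. This gives the following explicit counterpart of \cite[Theorem~4(ii)]{Kallus}.

\begin{thm}\label{latthm}
Let $K$ be $\eps$-round, with $0<\eps\le1/100$, and let $\rho_j=r_K(\mb x_j)-1$. Then
$$\Big(\frac{d_K}{d_B}\Big)^{1/3}\le1+\frac16\sum_{j=1}^6\rho_j+3\sqrt\eps\sum_{j=1}^6|\rho_j|\text.$$
\end{thm}

\begin{proof}
Let $\mb w_j$ be the standard basis vector orthogonal to $\mb x_j$, and put $Q_j=\mb x_j\mb x_j^T-\tfrac12\mb w_j\mb w_j^T$. This matrix has operator norm $1$ and trace $\tfrac12$. The number $\langle\mb x_k,Q_j\mb x_k\rangle=\langle\mb x_j,\mb x_k\rangle^2-\tfrac12\langle\mb w_j,\mb x_k\rangle^2$ is $1$ for $k=j$, and is $0-0$ or $\tfrac14-\tfrac14$ otherwise. Let $m=\sum_j|\rho_j|\le6\eps$ and
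$$T=(1+3\sqrt\eps\,m)\idd+\sum_{j=1}^6\rho_jQ_j\text.$$
Then
$$T\mb x_j=(1+\rho_j)\mb x_j+3\sqrt\eps\,m\,\mb x_j+\mb v_j\text,\qquad\mb v_j\perp\mb x_j\text,\quad\|\mb v_j\|\le m\text.$$

We claim that $TD_3$ is admissible for $K$. Take a supporting plane of $K$ at the boundary point $(1+\rho_j)\mb x_j$, with outer unit normal $\mb n$, and let $\theta$ be the angle between $\mb n$ and $\mb x_j$. Since $(1-\eps)\mb n\in K$, we have $\cos\theta\ge(1-\eps)/(1+\eps)$, so $\tan\theta\le2\sqrt\eps/(1-\eps)\le3\sqrt\eps$. Hence
$$\langle\mb n,T\mb x_j-(1+\rho_j)\mb x_j\rangle\ge m(3\sqrt\eps\cos\theta-\sin\theta)\ge0\text,$$
and the points $\pm T\mb x_j$ are not interior to $K$. Moreover, $\|T-\idd\|\le(1+3\sqrt\eps)m<0.1$, so the other nonzero points of $TD_3$ have length at least $0.9\sqrt2>1+\eps$. This proves the claim.

As $T$ is positive definite, the inequality of arithmetic and geometric means gives $(d_K/d_B)^{1/3}\le(\det T)^{1/3}\le\tfrac13\trc T$, which is the stated bound.
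\end{proof}

\section{The Local Pessimality of the Ball}

We are free to rotate $K$ before applying Theorem~\ref{latthm}. For a continuous function $f$ on $S^2$ we therefore define
$$\Gamma f(U)=\sum_{j=1}^6f(U\mb x_j)\text,\qquad U\in SO(3)\text.$$
Suppose that $K$ has the volume of $B$ and packs no better, and let $\rho=r_K-1$. Then the mean of $\Gamma\rho$ is at most zero, while by Theorem~\ref{latthm} its values are nonnegative up to a small error. So $\Gamma\rho$ is much smaller than $\rho$ in $L^1$. We will show that this forces $\rho=0$, once a linear map has removed the quadratic part of $\rho$.

Let $d\sigma$ and $dU$ be the invariant probability measures on $S^2$ and $SO(3)$, and let $\|\cdot\|_1$ denote the $L^1$ norm on either space. For a fixed $\mb x\in S^2$ the point $U\mb x$ has distribution $\sigma$, so $\int\Gamma f\,dU=6\int f\,d\sigma$ and $\|\Gamma f\|_1\le6\|f\|_1$. For an integrable function $\kappa$ on $[-1,1]$ we write
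$$(\kappa*f)(\mb y)=\int_{S^2}\kappa(\langle\mb y,\mb z\rangle)f(\mb z)\,d\sigma(\mb z)\text.$$
Under $\sigma$ the height $\langle\mb y,\mb z\rangle$ is uniform on $[-1,1]$, so by Fubini's theorem
\begin{equation}\label{young}
\|\kappa*f\|_1\le\frac12\|f\|_1\int_{-1}^1|\kappa(t)|\,dt\text.
\end{equation}
We also use the polynomials
$$P_l(t)=\sum_{0\le k\le l/2}\frac{l!}{k!\,k!\,(l-2k)!}\,t^{l-2k}\Big(\frac{t^2-1}4\Big)^k\text.$$
These are the Legendre polynomials, but we need only what is visible in the formula: $P_l$ has degree exactly $l$, it has the parity of $l$, and $P_2(t)=(3t^2-1)/2$. Let $Z$ be the space of even continuous functions $f$ on $S^2$ with $P_2*f=0$. It contains the constants.

\begin{lem}\label{poslem}
For each $\eps>0$ there is an $\eps'>0$ such that every $\eps'$-round solid $K$ has an $\eps$-round linear image $K'$ with $\vll K'=\vll B$ and $r_{K'}^5\in Z$.
\end{lem}

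\begin{proof}
Let $N_K=\int_K\mb x\mb x^T\,d\mb x$ and $L=\lambda N_K^{-1/2}$, with $\lambda>0$ chosen so that $K'=LK$ has the volume of $B$. Then $N_{K'}=(\det L)LN_KL$ is a multiple of $\idd$, so $\int_{K'}(3\langle\mb y,\mb x\rangle^2-\|\mb x\|^2)\,d\mb x=0$ for all $\mb y\in S^2$. In polar coordinates this says that $P_2*r_{K'}^5=0$. The map $L$ is a continuous function of $N_K$ and $\vll K$, and equals $\idd$ for $K=B$. Hence $L\to\idd$ uniformly as $\eps'\to0$.
\end{proof}

Let $M_tf(\mb x)$ be the mean of $f$ over the circle $\{\mb u\in S^2:\langle\mb u,\mb x\rangle=t\}$. If $\langle\mb x,\mb x'\rangle=t$, then $M_tf(U\mb x)$ is the mean of $f(UR\mb x')$ over the rotations $R$ about $\mb x$. In particular, $\|M_tf\|_1\le\|f\|_1$. The next lemma shows that $\Gamma f$ controls the polynomial moments of $f$, and the one after it shows that $\Gamma f$ controls $f$ itself.

\begin{lem}\label{polylem}
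For each polynomial $p$ there is a constant $C_p\ge0$ such that $\|p*f\|_1\le C_p\|\Gamma f\|_1$ for all $f\in Z$.
\end{lem}

\begin{proof}
It suffices to treat $p=P_l$. If $l$ is odd or $l=2$, then $P_l*f=0$, so assume that $l$ is even and $l\ne2$. Extend the inner product bilinearly to $\mathbb{C}^3$ and put
$$\mb a=(\sqrt2,\sqrt2,2i)\text,\qquad h(\mb u)=\langle\mb a,\mb u\rangle^l\text.$$
Note that $\langle\mb a,\mb a\rangle=0$ and that $|h|\le2^l$ on $S^2$.

Complete a given $\mb x\in S^2$ to an orthonormal basis $\mb x,\mb v,\mb w$, and let $\alpha=\langle\mb a,\mb x\rangle$ and $\beta_\pm=\tfrac12\langle\mb a,\mb v\mp i\mb w\rangle$. Then $\alpha^2+4\beta_+\beta_-=\langle\mb a,\mb a\rangle=0$. On the circle $\mb u=t\mb x+\sqrt{1-t^2}\,(\mb v\cos\theta+\mb w\sin\theta)$ we have
$$h(\mb u)=\big(\alpha t+\sqrt{1-t^2}\,(\beta_+e^{i\theta}+\beta_-e^{-i\theta})\big)^l\text.$$
Expanding and keeping the terms independent of $\theta$, we get
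\begin{equation}\label{mean}
M_th(\mb x)=P_l(t)h(\mb x)\text.
\end{equation}

Now fix $\mb x,\mb y\in S^2$. In the integral $\int h(U^{-1}\mb y)f(U\mb x)\,dU$, replace $U$ by $UR$ and average over the rotations $R$ about $\mb x$. The factor $f(U\mb x)$ is unchanged, while $R^{-1}U^{-1}\mb y$ runs over the circle about $\mb x$ at height $\langle\mb y,U\mb x\rangle$. By \eqref{mean}, the integral equals
$$h(\mb x)\int P_l(\langle\mb y,U\mb x\rangle)f(U\mb x)\,dU=h(\mb x)\,(P_l*f)(\mb y)\text.$$
Summing over $\mb x=\mb x_1,\ldots,\mb x_6$ gives
$$\int h(U^{-1}\mb y)\,\Gamma f(U)\,dU=b_l\,(P_l*f)(\mb y)\text,\qquad b_l=\sum_{j=1}^6h(\mb x_j)\text.$$
The left side has modulus at most $2^l\|\Gamma f\|_1$, so it remains to check that $b_l\ne0$. Clearly $b_0=6$. The six numbers $\langle\mb a,\mb x_j\rangle$ are $2$, $0$, $1\pm i\sqrt2$, $1\pm i\sqrt2$, so for $l\ge4$
$$\frac{b_l}4=2^{l-2}+\operatorname{Re}(1+i\sqrt2)^l=2^{l-2}+\sum_{k\ge0}\binom l{2k}(-2)^k\text,$$
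which is an odd integer.
\end{proof}

\begin{lem}\label{mainlem}
There is a constant $C\ge12$ such that $\|f\|_1\le C\|\Gamma f\|_1$ for all $f\in Z$.
\end{lem}

\begin{proof}
Let $A=M_0+4M_{1/2}$. The inner products of $\mb x_1$ with $\mb x_1,\ldots,\mb x_6$ are $1,0,\tfrac12,\tfrac12,\tfrac12,\tfrac12$. Hence the mean of $\Gamma f(UR)$ over the rotations $R$ about $\mb x_1$ is $(f+Af)(U\mb x_1)$, and $\|f+Af\|_1\le\|\Gamma f\|_1$. Since $f-A^2f=(\idd-A)(f+Af)$ and $A$ has norm at most $5$,
$$\|f-A^2f\|_1\le6\|\Gamma f\|_1\text.$$

For $s,t\in(-1,1)$, the number $M_sM_tf(\mb y)$ is the expectation of $f(\mb z)$, where $\mb u$ is uniform on the circle $\langle\mb u,\mb y\rangle=s$, and $\mb z$ is then uniform on the circle $\langle\mb z,\mb u\rangle=t$. The law of $\mb z$ is invariant under rotations about $\mb y$, so it is determined by the law of
$$\langle\mb y,\mb z\rangle=st+\sqrt{(1-s^2)(1-t^2)}\,\cos\theta\text,$$
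where $\theta$ is a uniform angle. The latter law has a density $g$ on $[-1,1]$ that does not depend on $\mb y$, and so $M_sM_tf=2g*f$. It follows that $A^2f=\kappa*f$ for an integrable function $\kappa$ independent of $f$.

Polynomials are dense in $L^1[-1,1]$, so we can fix a polynomial $p$ with $\int_{-1}^1|\kappa-p|\,dt\le1$. By \eqref{young} and Lemma~\ref{polylem},
\begin{align*}
\|f\|_1&\le\|f-A^2f\|_1+\|(\kappa-p)*f\|_1+\|p*f\|_1\\
&\le6\|\Gamma f\|_1+\tfrac12\|f\|_1+C_p\|\Gamma f\|_1\text.
\end{align*}
Thus $C=12+2C_p$ will do.
\end{proof}

The main theorem follows by comparing Lemma~\ref{mainlem} with Theorem~\ref{latthm}.

\begin{thm}\label{mainthm}
For some $\eps'>0$, every origin-symmetric convex solid $K$ with $(1-\eps')B\subseteq K\subseteq(1+\eps')B$ either is an ellipsoid or satisfies $\varphi(K)>\varphi(B)$.
\end{thm}

\begin{proof}
Let $C$ be the constant of Lemma~\ref{mainlem}, let $\eps=(864C)^{-2}$, and take $\eps'$ from Lemma~\ref{poslem}. Suppose that $K$ is not an ellipsoid. After a linear map, $K$ is $\eps$-round, $\vll K=\vll B$, and $r_K^5\in Z$. The function $\rho=r_K-1$ is not identically zero.

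The function $f=(r_K^5-1)/5$ lies in $Z$, and $|f-\rho|\le3\eps|\rho|$. So Lemma~\ref{mainlem} gives
$$(1-3\eps)\|\rho\|_1\le\|f\|_1\le C\|\Gamma f\|_1\le C\|\Gamma\rho\|_1+18C\eps\|\rho\|_1\text.$$
As $3\eps+18C\eps\le\tfrac12$, we obtain
\begin{equation}\label{lower}
\|\rho\|_1\le2C\|\Gamma\rho\|_1\text.
\end{equation}

Put $\Delta=\max\{0,1-(d_K/d_B)^{1/3}\}$. Theorem~\ref{latthm}, applied to $U^{-1}K$, shows that for every rotation $U$
$$-\Gamma\rho(U)\le6\Delta+18\sqrt\eps\,\Gamma|\rho|(U)\text.$$
Also, $1=\int(1+\rho)^3\,d\sigma\ge1+3\int\rho\,d\sigma$, so $\int\Gamma\rho\,dU\le0$. Therefore
\begin{equation}\label{upper}
\|\Gamma\rho\|_1\le2\int\max\{-\Gamma\rho,0\}\,dU\le12\Delta+216\sqrt\eps\,\|\rho\|_1\text.
\end{equation}
By our choice of $\eps$, inequalities \eqref{lower} and \eqref{upper} give $\|\rho\|_1\le24C\Delta+\tfrac12\|\rho\|_1$. Hence $\Delta\ge\|\rho\|_1/(48C)>0$, and
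\begin{equation}\label{gain}
\frac{\varphi(K)}{\varphi(B)}=\frac{d_B}{d_K}=(1-\Delta)^{-3}\ge1+\frac{\|\rho\|_1}{16C}>1\text,
\end{equation}
as required.
\end{proof}

\begin{rmk}
Inequality \eqref{gain} also recovers the quantitative form of the theorem noted in \cite{Kallus}: for a suitable linear image of $K$, the gain in packing fraction is at least a constant times $\|r_K-1\|_1$.
\end{rmk}

\begin{rmk}
By Hales's theorem \cite{Hales}, no packing of congruent balls is denser than $\varphi(B)$. As observed in \cite{Kallus}, it follows that the ball remains a local pessimum among origin-symmetric solids when arbitrary packings of congruent copies are allowed.
\end{rmk}

\begin{rmk}
The sums $b_l$ show why the plane behaves differently. For the hexagonal lattice the corresponding sum is $1+e^{il\pi/3}+e^{2il\pi/3}$, which vanishes for every even $l$ not divisible by $6$. For $D_3$ the only even degree with a vanishing sum is $l=2$, and that degree is accounted for by linear maps.
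\end{rmk}

\end{document}
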